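\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CalO}{\mathcal{O}}
\newcommand{\CalQ}{\mathcal{Q}}
\newcommand{\Fourier}{\mathcal{F}}
\newcommand{\Schwartz}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ana}{\operatorname{Ana}_{\delta}}
\newcommand{\Syn}{\operatorname{Syn}_{\delta}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Can}{C_{\mathrm{an}}}
\newcommand{\Csyn}{C_{\mathrm{syn}}}
\newcommand{\nv}[1]{\left\Vert #1\right\Vert_{L_v^p}}
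\newcommand{\nw}[1]{\left\Vert #1\right\Vert_{\ell_w^q}}
\newcommand{\mn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
  \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\begin{document}

\title[Structured Banach frame decompositions: a short proof]
{Structured Banach Frames and Atomic Decompositions\\
for Decomposition Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voigtlaender gave conditions under which a generalized shift invariant
system, generated from possibly compactly supported prototypes and sampled
densely enough, is a Banach frame or an atomic decomposition for a
decomposition space $\mathcal{D}(\CalQ,L_v^p,\ell_w^q)$. We give a short,
self-contained proof of both theorems, for all $p,q\in(0,\infty]$ and for
the coverings, weights and prototypes of the original statements.

Both theorems are cases of one proposition. The given system is paired with
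a bandlimited one, and each frequency piece of the composition of analysis
and synthesis is compared with the identity by a pointwise estimate for
Riemann sums. Exchanging the two systems exchanges the two theorems. The
argument needs no semi-discrete frames, no reproducing subspace and no
oscillation calculus, and it gives explicit sampling densities.
\end{abstract}

\maketitle

\section{Introduction}

This section recalls the result to be proved and explains what distinguishes
our proof from the earlier ones. It then fixes the notation and the standing
assumptions, and ends with an outline and with attributions.

\subsection{Motivation and comparison to earlier proofs}

Let $X$ be a quasi-Banach space and $Y$ a solid sequence space. Following
\cite{Gr}, a family of functionals on $X$ is a \textbf{Banach frame} if its
analysis operator $X\to Y$ is bounded and has a bounded linear left inverse.
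A family in $X$ is an \textbf{atomic decomposition} if its synthesis
operator $Y\to X$ is bounded and has a bounded linear right inverse.

We are concerned with decomposition spaces, the analogues of Besov spaces
for a frequency covering by sets $Q_i=S_iQ$, where $S_i\xi=T_i\xi+b_i$.
Bandlimited frames for these spaces were constructed in \cite{BN}, and
compactly supported ones, for a restricted class of coverings, in \cite{NR}.
The general result is due to Voigtlaender \cite{V}. For one prototype and
without a spatial weight, its first half is the following statement, whose
terms are defined in Subsection \ref{sub:standing}.

\begin{thm*}[{\cite{V}}]
Let $\CalQ=(S_iQ)_{i\in I}$ be a semi-structured admissible covering of
$\CalO$, with $Q$ open, and suppose that $\CalO=\bigcup_iS_iP$ for an open
set $P$ with $\overline P\subset Q$. Let $p,q\in(0,\infty]$, let $w$ be
$\CalQ$-moderate, put $s=\min\{1,p\}$ and $\tau=\min\{1,p,q\}$, and fix an
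integer $N>d/s$. Suppose that $\gamma\in L^1(\R^d)$, that $\widehat\gamma$
is smooth and has no zero in $\overline Q$, and that the matrix with entries
\[
\left(\frac{w_j}{w_i}\,\bigl(1+\|T_j^{-1}T_i\|\bigr)^{N+d/s}
\max_{|\beta|\le1}\frac1{|\det T_i|}\int_{Q_i}\max_{|\alpha|\le N}
\bigl|[\partial^\alpha(\xi^\beta\widehat\gamma)](S_j^{-1}\zeta)\bigr|\,d\zeta
\right)^{\tau}
\]
has bounded row and column sums. Then, for all sufficiently small
$\delta>0$, the functionals
\[
f\mapsto\Bigl(\bigl[|\det T_j|^{1/2}e^{2\pi\ii\langle b_j,\cdot\rangle}\,
\gamma\circ T_j^T\bigr]*f\Bigr)(\delta T_j^{-T}k),
\qquad j\in I,\ k\in\Z^d,
\]
form a Banach frame for $\mathcal{D}(\CalQ,L^p,\ell_w^q)$.
\end{thm*}

The full results are Theorems 4.7 and 5.6 of \cite{V}, together with the
criteria in Corollaries 6.6 and 6.7 there. (All numbers refer to the arXiv
version of December 2016.) We prove them as Theorems \ref{thm:frame} and
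\ref{thm:atomic} and Corollary \ref{cor:criteria}, under slightly weaker
hypotheses.

\subsubsection{The known arguments}

The proof in \cite{V} first develops a quantitative theory of Wiener amalgam
spaces, including changes of the window, oscillations and convolution
relations. It then constructs semi-discrete frames and a projection onto the
range of their analysis operator, and inverts a sampling operator on that
range. Atomic decompositions require a second argument, with its own sampling
theorem and synthesis estimates. Most steps are carried out separately for
$p\ge1$ and for $p<1$.

Romero, van Velthoven and Voigtlaender \cite{RVV} found a simpler approach to
a related theorem, through the Walnut--Daubechies representation. Their
conclusion is stronger, since they invert the frame operator itself. But they
treat only $p,q\ge1$ without spatial weights, use auxiliary results of
\cite{V}, and do not cover atomic decompositions that fail to be frames, such
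as wavelet systems without vanishing moments. The simplified coorbit theory
of \cite{VV} includes quasi-Banach spaces, but requires a group
representation.

\subsubsection{Our approach}

Let $\gamma^{(j)}$ be the prototype moved to $Q_j$, and let $(\varphi_j)$ be
the partition of unity defining the space. With
$\widehat{\psi_j}=\varphi_j/\widehat{\gamma^{(j)}}$ we have
\[
f=\sum_j\psi_j*(\gamma^{(j)}*f)=\sum_j\gamma^{(j)}*(\psi_j*f).
\]
Replace the outer convolutions by Riemann sums. The first formula then gives
an approximate left inverse of the analysis operator, and the second an
approximate right inverse of the synthesis operator. Both compositions act on
the decomposition space itself, so one error estimate and one Neumann series
prove both theorems.

What keeps the error estimate short is the order of the steps. We first apply
the frequency cutoff $\varphi_i$, which turns the outer kernel into a
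Schwartz function $h$. We then fix a point $x$ and estimate the quadrature
error of the single function
\[
H(y)=h(x-y)F(y),
\]
where $F$ is the inner convolution. For $s=\min\{1,p\}$, the $s$-th power of
this error is bounded by a convolution of $s$-th powers, to which Young's
inequality applies because $p/s\ge1$. The error is thus measured in a plain
$L^p_v$ quasi-norm, and local suprema at different scales never have to be
compared. The estimates for bandlimited functions that we need come from the
same product $H$.

\subsection{Notation and conventions}

We use $\widehat g(\xi)=\Fourier g(\xi)=\int g(x)e^{-2\pi\ii\langle
x,\xi\rangle}dx$. Functions may take values in $\mathbb{C}^d$, and $|\cdot|$
is the euclidean norm. The closed ball of radius $r$ about the origin is
$B_r$, and $\omega_d\le4^d$ is the area of the unit sphere, so that
$\int(1+|x|)^{-d-\varepsilon}dx\le\omega_d/\varepsilon$. The
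\textbf{spectrum} of $F\in\Schwartz'(\R^d)$ is $\supp\widehat F$. If it is
compact, then $F$ is a smooth function with polynomially bounded derivatives.

\subsection{Decomposition spaces and standing assumptions}
\label{sub:standing}

The setting is that of \cite[Subsection 1.3]{V}. We fix $p,q\in(0,\infty]$
and the following data.

\begin{enumerate}
\item A \textbf{semi-structured admissible covering} $\CalQ=(Q_i)_{i\in I}$
of an open set $\CalO=\bigcup_iQ_i\subset\R^d$. That is, $Q_i=S_iQ_i'$ with
$S_i\xi=T_i\xi+b_i$, $T_i\in\mathrm{GL}(\R^d)$ and nonempty measurable sets
$Q_i'\subset B_R$; each set
$i^*=\{\ell:Q_\ell\cap Q_i\ne\varnothing\}$ has at most $N_\CalQ$ elements;
and $\|T_i^{-1}T_\ell\|\le C_\CalQ$ for $\ell\in i^*$.

\item A \textbf{$\CalQ$-moderate weight}: $0<w_i\le C_ww_\ell$ for
$\ell\in i^*$.

\item Measurable weights $v>0$ and $v_0\ge1$ on $\R^d$, with $v_0$ symmetric
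and submultiplicative, such that $v(x+y)\le v(x)v_0(y)$ and
$v_0(x)\le\Omega_1(1+|x|)^K$. Here $K\ge0$ and $\Omega_0,\Omega_1\ge1$, and
if $K>0$ we require $\|T_i^{-1}\|\le\Omega_0$ for all $i$. Hence $1/v$ is
polynomially bounded, and with $\Omega=\Omega_0^K\Omega_1$,
\begin{equation}\label{eq:weight}
v_0(x)\le\Omega\,(1+|T_j^Tx|)^K\qquad(x\in\R^d,\ j\in I).
\end{equation}

\item Functions $\varphi_i\in C_c^\infty(\CalO)$ which vanish outside $Q_i$,
sum to $1$ on $\CalO$, and satisfy
$C_\Phi:=\sup_i[\Fourier^{-1}\varphi_i]_i<\infty$ in the notation
\eqref{eq:norms} below.
\end{enumerate}

The open sets $\{\varphi_i\ne0\}$ cover $\CalO$, and each meets at most
$N_\CalQ$ of the $Q_\ell$. So $\CalQ$ is locally finite in $\CalO$ and $I$ is
countable. Throughout, we write
\[
s=\min\{1,p\},\qquad\tau=\min\{1,p,q\},\qquad\Delta_j=|\det T_j|,\qquad
t_{j,i}=\max\{1,\|T_j^{-1}T_i\|\},
\]
and we use the quasi-norms
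\begin{equation}\label{eq:norms}
\nv F=\|vF\|_{L^p},\qquad[g]_j=\Delta_j^{1/s-1}\|v_0g\|_{L^s},\qquad
\|g\|_*=\|(1+|\cdot|)^Kg\|_{L^s}.
\end{equation}
Their $s$-th powers are countably subadditive. Put
$g^{(j)}=\Delta_je^{2\pi\ii\langle b_j,\cdot\rangle}\,g\circ T_j^T$. Then
$\widehat{g^{(j)}}=\widehat g\circ S_j^{-1}$, and \eqref{eq:weight} gives
\begin{equation}\label{eq:scaling}
[g^{(j)}]_j\le\Omega\,\|g\|_*.
\end{equation}
For a family $(\gamma_j)_{j\in I}$ we abbreviate $(\gamma_j)^{(j)}$ to
$\gamma^{(j)}$.

Let $Z(\CalO)=\Fourier(C_c^\infty(\CalO))$, with the transported topology.
Each $f$ in the dual $Z'(\CalO)$ has a Fourier transform
$\widehat f=f\circ\Fourier\in\mathcal{D}'(\CalO)$, and we set
\[
\square_if(x)=\Fourier^{-1}(\varphi_i\widehat f\,)(x)
=\bigl\langle\widehat f,\varphi_ie^{2\pi\ii\langle x,\cdot\rangle}\bigr\rangle.
\]
For $0<\delta\le1$ let $x_{j,k}=\delta T_j^{-T}k$. The \textbf{decomposition
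space} $X=\mathcal{D}(\CalQ,L_v^p,\ell_w^q)\subset Z'(\CalO)$ and the
\textbf{coefficient space} $Y\subset\mathbb{C}^{I\times\Z^d}$ are defined by
the finiteness of
\[
\|f\|_X=\nw{\bigl(\nv{\square_if}\bigr)_i},\qquad
\|c\|_Y=\nw{\Bigl(\Delta_j^{1/2-1/p}
\bigl\|(v(x_{j,k})c_{j,k})_k\bigr\|_{\ell^p}\Bigr)_j},
\]
where $\nw a=\|(w_ia_i)_i\|_{\ell^q}$. The function $\|\cdot\|_X^\tau$ is
subadditive.

Finally, for a nonnegative matrix $\mathsf M=(m_{j,i})$, let $\mn{\mathsf M}$
be the least constant with
\[
\Bigl\|\Bigl(\bigl(\textstyle\sum_im_{j,i}^sa_i^s\bigr)^{1/s}\Bigr)_j
\Bigr\|_{\ell_w^q}\le\mn{\mathsf M}\,\nw a\qquad\text{for all }a\ge0.
\]
Thus $\mn{\mathsf M}^s$ is the norm of $(m_{j,i}^s)$ on $\ell_{w^s}^{q/s}$.
Since $\tau\le s$, Schur's test on $\ell^{q/\tau}$ shows that
\begin{equation}\label{eq:schur}
\mn{\mathsf M}\le C^{1/\tau}\quad\text{if all row and column sums of }
\bigl((w_jm_{j,i}/w_i)^\tau\bigr)_{j,i}\text{ are at most }C.
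\end{equation}
In particular, the \textbf{neighbor matrix} $(\mathbf 1_{i\in j^*})_{j,i}$
has norm at most $\nu:=C_wN_\CalQ^{1/\tau}$.

\subsection{Structure of the paper}

Section \ref{sec:conv} contains the convolution estimates, and Section
\ref{sec:disc} the discretization result. Its two applications are Sections
\ref{sec:frames} and \ref{sec:atomic}. Section \ref{sec:criteria} derives the
integral criteria and the theorem stated above. Beyond basic distribution
theory, we use only Young's inequality, Fatou's lemma and Schur's test. No
result of \cite{V} enters the proofs.

\subsection*{Credit for the ideas}

The theorems are Voigtlaender's. So are the local inverses of Assumption
\ref{ass:inverse}, the series defining $\gamma^{(j)}*f$, and the coefficient
map that results in Theorem \ref{thm:atomic}. Section \ref{sec:criteria}
follows the integration by parts in \cite[Section 6]{V}. Discretizing a
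reproducing formula and summing a Neumann series is the classical method of
\cite{FG,FJ,Gr}. Pairs of systems for which analysis followed by synthesis is
close to the identity are the approximate duals of \cite{CL}, and Bui and
Laugesen \cite{BL} use a bandlimited reciprocal of a wavelet as such a dual.

Lemma \ref{lem:nik}(a) is Nikolskii's inequality with its usual proof. Its
application to a product, as in Lemma \ref{lem:conv}(a), is found in
\cite[Section 1.5.1]{T}, and localizing with a bandlimited bump, as in Lemma
\ref{lem:band}, is folklore. Local suprema come from the amalgam spaces of
\cite{F}, and their use for $p<1$ from \cite{Ra}. Lemma \ref{lem:conv}(b) and
estimate \eqref{eq:lattice} are simple cases of known amalgam estimates; see
also \cite{VV}. Our contribution is the reduction of both theorems to
Proposition \ref{prop:main}, and of that proposition and its hypotheses to
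Lemma \ref{lem:nik}.

\subsection*{On the constants}

As in \cite{V}, the admissible sampling densities are explicit. For Banach
frames, our bound for $1/\delta$ is linear in the relevant matrix norm,
whereas the one in \cite{V} is quadratic. Appendix \ref{app:constants}, on
which nothing else depends, checks that the particular thresholds named in
\cite{V} are admissible as well.

\section{Convolution estimates in $L_v^p$, $p\in(0,\infty]$}
\label{sec:conv}

For measurable $G,g,F$, we have the implication
\begin{equation}\label{eq:young}
|G|^s\le\Delta_j^{1-s}\,\bigl(|g|^s*|F|^s\bigr)\quad\Longrightarrow\quad
\nv G\le[g]_j\nv F.
\end{equation}
Indeed, the hypothesis gives $|vG|^s\le\Delta_j^{1-s}(|v_0g|^s*|vF|^s)$, and
Young's inequality $L^1*L^{p/s}\subset L^{p/s}$ applies.

Let $P_j=T_j^{-T}[-1,1]^d$. For continuous, respectively $C^1$, functions
$F$, define
\[
M_jF(x)=\sup_{y\in x+P_j}|F(y)|,\qquad
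\nabla_jF=T_j^{-1}(\nabla F-2\pi\ii\,b_jF),\qquad
E_jF=M_j\bigl(|F|+|\nabla_jF|\bigr).
\]
We write $M$ for the corresponding supremum over $x+[-1,1]^d$. The operator
$\nabla_j$ is the Fourier multiplier with symbol $2\pi\ii\,S_j^{-1}\xi$, and
\begin{equation}\label{eq:covariance}
\nabla_jg^{(j)}=(\nabla g)^{(j)},\qquad M_jg^{(j)}=|(Mg)^{(j)}|,\qquad
|\nabla_jF|=\bigl|T_j^{-1}\nabla(e^{-2\pi\ii\langle b_j,\cdot\rangle}F)\bigr|.
\end{equation}
By \eqref{eq:weight}, $v(y)\le\Omega(1+\sqrt d)^Kv(x)$ whenever
$x-y\in P_j$. Since $M_jF\ge|F(y)|$ on $y+P_j$, it follows that
\begin{equation}\label{eq:pointwise}
\sup_yv(y)|F(y)|\le\Omega(1+\sqrt d)^K\Delta_j^{1/p}\nv{M_jF}.
\end{equation}

To apply \eqref{eq:young}, we must bound $L^1$ norms by $L^s$ quasi-norms.
This is possible in two situations.

\begin{lem}\label{lem:nik}
\textup{(a)} If the spectrum of $H\in\Schwartz(\R^d)$ has measure at most
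$m$, then
\[
\|H\|_{L^\infty}\le\|\widehat H\|_{L^1}\le m\|H\|_{L^1}\le m^{1/s}\|H\|_{L^s}.
\]
\textup{(b)} If $H$ is continuous, then
$\|M_jH\|_{L^1}\le\Delta_j^{1/s-1}\|M_jH\|_{L^s}$.
\end{lem}

\begin{proof}
Both parts use $\|G\|_{L^1}\le\|G\|_{L^\infty}^{1-s}\|G\|_{L^s}^s$. In (a),
the first two inequalities are clear. They give
$\|H\|_{L^1}\le(m\|H\|_{L^1})^{1-s}\|H\|_{L^s}^s$, which is the third. For
(b), every translate of $\frac12P_j$ has measure $1/\Delta_j$, and on it
$M_jH$ is at least the supremum of $|H|$ over that translate. Hence
$\|M_jH\|_{L^\infty}=\|H\|_{L^\infty}\le\Delta_j^{1/s}\|M_jH\|_{L^s}$.
\end{proof}

Fix $\eta\in\Schwartz(\R^d)$ with $\widehat\eta\ge0$, $\int\widehat\eta=2$
and spectrum in $B_r$, where $r=1/(4\pi\sqrt d)$. Then $\eta(0)=2$ and
$|\nabla\eta|\le1/\sqrt d$, so $|\eta|\ge1$ on $[-1,1]^d$. Put
\[
\Lambda=\Omega\,(2+2R)^{d/s}\|\eta\|_*\ge1,\qquad
\Lambda_0=(8RC_\CalQ)^{d(1/s-1)}.
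\]

\begin{lem}\label{lem:band}
If $F\in\Schwartz'(\R^d)$ has spectrum in $\overline{Q_i}$, then for all
$j\in I$,
\begin{align}
\nv{M_jF}&\le\Lambda\,t_{j,i}^{d/s}\nv F,\label{eq:PP}\\
\nv{E_iF}&\le7(1+R)\Lambda\nv F,\label{eq:bernstein}\\
\nv{E_jF}&\le2^{1/s}\sqrt d\,\Lambda
\bigl(\nv F+t_{j,i}^{d/s}\nv{\nabla_jF}\bigr).\label{eq:mixed}
\end{align}
\end{lem}

\begin{proof}
Fix $x$. The Schwartz function $H(y)=\eta(T_j^T(x-y))F(y)$ has spectrum in
$b_i+T_jB_{Rt_{j,i}+r}$, a set of measure at most
$m=((2+2R)t_{j,i})^d\Delta_j$. On $x+P_j$ we have $|F|\le|H|$. By Lemma
\ref{lem:nik}(a),
\[
M_jF(x)^s\le\|\widehat H\|_{L^1}^s\le m\|H\|_{L^s}^s
=((2+2R)t_{j,i})^d\,\Delta_j^{1-s}\bigl(|\eta^{(j)}|^s*|F|^s\bigr)(x).
\]
Now \eqref{eq:young} and \eqref{eq:scaling} give \eqref{eq:PP}.

If $j=i$, the symbol of $\nabla_i$ is bounded by $2\pi(R+r)$ on the spectrum
of $H$. So on $x+P_i$ the product rule gives
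\[
|F|+|\nabla_iF|\le2|H|+|\nabla_iH|\le7(1+R)\|\widehat H\|_{L^1},
\]
and \eqref{eq:bernstein} follows in the same way.

Finally, the mean value theorem for $e^{-2\pi\ii\langle b_j,\cdot\rangle}F$
gives $E_jF\le|F|+(1+\sqrt d)M_j\nabla_jF$. Applying \eqref{eq:PP} to
$\nabla_jF$ yields \eqref{eq:mixed}.
\end{proof}

The hypotheses of \cite{V} take a weaker form when $p\ge1$. To accommodate
this, put $\kappa=1$ if $p<1$ and $\kappa=0$ otherwise, and read $M_j^0F$ and
$M^0F$ as $|F|$.

\begin{lem}\label{lem:conv}
\textup{(a)} If $g\in\Schwartz(\R^d)$ has spectrum in $\overline{Q_i}$ and
$F\in\Schwartz'(\R^d)$ has spectrum in
$\bigcup_{\ell\in i^*}\overline{Q_\ell}$, then
$\nv{g*F}\le\Lambda_0[g]_i\nv F$.

\noindent\textup{(b)} If $g$ and $F$ are continuous, then
$\nv{|g|*|F|}\le[M_j^\kappa g]_j\nv{M_j^\kappa F}$.
\end{lem}

\begin{rem*}
The pair $(s,v_0)$ satisfies the standing assumptions on $(p,v)$, with the
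same constants. Therefore Lemmas \ref{lem:band} and \ref{lem:conv} remain
true when $\nv{\cdot}$ is replaced throughout by $[\,\cdot\,]_\ell$, for any
fixed $\ell$.
\end{rem*}

\begin{proof}
Fix $x$ and let $H(y)=g(x-y)F(y)$, so that $(|g|*|F|)(x)=\|H\|_{L^1}$.

(a) For $\ell\in i^*$, comparison with a point of $Q_\ell\cap Q_i$ gives
$Q_\ell-Q_i\subset T_\ell B_{2R}+T_iB_{2R}\subset T_iB_{4RC_\CalQ}$. Hence
the spectrum of $H$ has measure at most $(8RC_\CalQ)^d\Delta_i$. Apply Lemma
\ref{lem:nik}(a) and \eqref{eq:young}.

(b) For $\kappa=0$ this is \eqref{eq:young}. For $\kappa=1$, we have
$|H(y)|\le M_jH(y)\le M_jg(x-y)M_jF(y)$. Apply Lemma \ref{lem:nik}(b) and
\eqref{eq:young}.
\end{proof}

The next lemma is the source of the small factor $\delta$. The cells
$D_{j,k}=x_{j,k}+\delta T_j^{-T}[0,1)^d$, $k\in\Z^d$, partition $\R^d$ and
have measure $\delta^d/\Delta_j$. The corresponding \textbf{Riemann sum} for
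$h*F$ is
\[
(h*_jF)(x)=\frac{\delta^d}{\Delta_j}\sum_{k\in\Z^d}h(x-x_{j,k})F(x_{j,k}).
\]

\begin{lem}\label{lem:riemann}
Let $h\in\Schwartz(\R^d)$, let $F\in C^1(\R^d)$ with $\nv{E_jF}<\infty$, and
let $0<\delta\le1$. Then
\[
\nv{h*F-h*_jF}\le\sqrt d\,\delta\,[E_jh]_j\nv{E_jF}.
\]
\end{lem}

\begin{proof}
Fix $x$. The function $H(y)=h(x-y)F(y)$ decays rapidly by
\eqref{eq:pointwise}. In its gradient the terms containing $b_j$ cancel:
\[
H'(y):=T_j^{-1}\nabla H(y)=h(x-y)\nabla_jF(y)-(\nabla_jh)(x-y)F(y).
\]
Thus $M_jH'(y)\le E_jh(x-y)E_jF(y)$. For $y\in D_{j,k}$, the mean value
theorem gives $|H(y)-H(x_{j,k})|\le\sqrt d\,\delta\,M_jH'(y)$. Integrating
over all cells and using Lemma \ref{lem:nik}(b), we get
\[
|(h*F-h*_jF)(x)|^s\le(\sqrt d\,\delta)^s\|M_jH'\|_{L^1}^s
\le(\sqrt d\,\delta)^s\Delta_j^{1-s}\bigl((E_jh)^s*(E_jF)^s\bigr)(x).
\]
The claim follows from \eqref{eq:young}.
\end{proof}

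We close the section with the facts needed to take limits in $X$.

\begin{lem}\label{lem:limits}
Every $\phi\in Z(\CalO)$ defines a bounded functional on $X$. If $(f_n)$ is
bounded in $X$ and $\langle f_n,\phi\rangle$ converges for every
$\phi\in Z(\CalO)$, then the limit functional $f$ lies in $X$, we have
$\square_if_n\to\square_if$ pointwise, and $\|f\|_X\le\liminf\|f_n\|_X$. The
space $X$ is complete.
\end{lem}

\begin{proof}
Let $\phi=\widehat u$, with $u$ supported in a compact set
$\Upsilon\subset\CalO$. Then
$\langle f,\phi\rangle=\sum_i\int\square_if\cdot\phi$, where $i$ runs over a
finite set depending only on $\Upsilon$. By \eqref{eq:pointwise} and
\eqref{eq:PP},
\[
|\langle f,\phi\rangle|\le C_\Upsilon\|f\|_X\,\|\phi/v\|_{L^1}\qquad(f\in X).
\]
This proves the first claim. It also shows that the limit in the second claim
is continuous on $Z(\CalO)$. Pointwise convergence follows from the formula
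for $\square_if(x)$, and the norm bound from Fatou's lemma. A Cauchy sequence
$(f_n)$ therefore has such a limit $f$, and
$\|f-f_m\|_X\le\liminf_n\|f_n-f_m\|_X\to0$.
\end{proof}

\section{Discretization of a reproducing formula}\label{sec:disc}

We consider a formula $f=\sum_jh_j*G_jf$, without yet deciding which of the
two factors is bandlimited.

\begin{assumption}\label{ass:abstract}
We are given linear maps $G_j:X\to C^1(\R^d)$ and functions
$h_j\in L^1(\R^d)$ with smooth Fourier transforms, such that for finite
constants $\Can,\Csyn$ and all $f\in X$:
\begin{enumerate}
\item[(i)] $\nw{(\nv{E_jG_jf})_j}\le\Can\|f\|_X$;
\item[(ii)] the matrix $\mathsf H_{i,j}=[E_j\square_ih_j]_j$ satisfies
$\mn{\mathsf H}\le\Csyn$;
\item[(iii)] $\widehat{h_j}\cdot\widehat{G_jf}=\varphi_j\widehat f$ on
$\CalO$, for every $j\in I$.
\end{enumerate}
Condition (iii) makes sense because $G_jf$ is tempered, by (i) and
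\eqref{eq:pointwise}.
\end{assumption}

\begin{prop}\label{prop:main}
Under Assumption \ref{ass:abstract}, for every $0<\delta\le1$ the operators
\[
\Ana f=\bigl(\Delta_j^{-1/2}G_jf(x_{j,k})\bigr)_{j,k},\qquad
\Syn c=\sum_{j,k}c_{j,k}\,\Delta_j^{-1/2}h_j(\cdot-x_{j,k})
\]
are bounded from $X$ to $Y$ and from $Y$ to $X$, respectively. The series
converges absolutely when tested against any $\phi\in Z(\CalO)$. The operator
$U=\delta^d\Syn\Ana$ satisfies
\begin{equation}\label{eq:main}
\|\id-U\|_{X\to X}\le\sqrt d\,\Can\Csyn\,\delta.
\end{equation}
If the right-hand side is less than $1$, then
$U^{-1}=\sum_{n\ge0}(\id-U)^n$ is bounded on $X$. In that case
$\delta^dU^{-1}\Syn$ is a left inverse of $\Ana$, and $\delta^d\Ana U^{-1}$
is a right inverse of $\Syn$.
\end{prop}

\begin{proof}
To a sequence $c$ we associate the step functions
$\bar c_j=\Delta_j^{1/2}\sum_k|c_{j,k}|\mathbf 1_{D_{j,k}}$. Since $v$ is
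comparable to $v(x_{j,k})$ on $D_{j,k}$, uniformly in $j$ and $k$, we have
$\|c\|_Y\asymp\delta^{-d/p}\nw{(\nv{\bar c_j})_j}$.

\emph{Analysis.} If $c=\Ana f$, then $\bar c_j\le E_jG_jf$. So $\Ana$ is
bounded by (i).

\emph{Synthesis.} For continuous $g$ and $y\in D_{j,k}$ we have
$|g(x-x_{j,k})|\le M_jg(x-y)$. Taking $s$-th powers term by term and
averaging over the cells gives
\[
\Bigl(\Delta_j^{-1/2}\sum_k|c_{j,k}\,g(\cdot-x_{j,k})|\Bigr)^s
\le\delta^{-d}\Delta_j^{1-s}\bigl((M_jg)^s*\bar c_j^{\,s}\bigr).
\]
Hence, by \eqref{eq:young},
\begin{equation}\label{eq:lattice}
\Bigl\|\Delta_j^{-1/2}\sum_k|c_{j,k}\,g(\cdot-x_{j,k})|\Bigr\|_{L_v^p}
\le\delta^{-d/s}[M_jg]_j\nv{\bar c_j}.
\end{equation}
For finitely supported $c$, the choice $g=\square_ih_j$ yields
$\nv{\square_i\Syn c}^s\le\delta^{-d}\sum_j\mathsf H_{i,j}^s\nv{\bar c_j}^s$.
By (ii), $\|\Syn c\|_X\le C\|c\|_Y$ with $C$ independent of $c$.

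Now let $c\in Y$ and $\phi\in Z(\CalO)$ be arbitrary. Truncate $c$ to a
finite set, and change the phases of its entries so that all terms of
$\langle\Syn c,\phi\rangle$ become nonnegative. This does not increase
$\|c\|_Y$, and $\phi$ is bounded on $X$. So the tested series converges
absolutely, and Lemma \ref{lem:limits} extends the bound for $\Syn$ to all
of $Y$.

\emph{The error.} By the pointwise convergence in Lemma \ref{lem:limits} and
by (iii), respectively,
\[
\square_iUf=\sum_j(\square_ih_j)*_jG_jf,\qquad
\square_if=\sum_j\Fourier^{-1}(\varphi_i\varphi_j\widehat f\,)
=\sum_j(\square_ih_j)*G_jf.
\]
Subtracting and applying Lemma \ref{lem:riemann}, we obtain
\[
\nv{\square_i(f-Uf)}^s\le(\sqrt d\,\delta)^s
\sum_j\mathsf H_{i,j}^s\nv{E_jG_jf}^s.
\]
Conditions (ii) and (i) give \eqref{eq:main}. The Neumann series converges
because $X$ is complete and $\|\cdot\|_X^\tau$ is subadditive.
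\end{proof}

In both applications, one of the two factors is produced by the following
nondegeneracy condition. It is contained in \cite[Assumption 3.6]{V}, where
$\widehat{\theta_j}$ is called $\theta_j^\natural$.

\begin{assumption}\label{ass:inverse}
The \textbf{prototypes} $\gamma_j\in L^1(\R^d)$, $j\in I$, have smooth
Fourier transforms, and there are $\theta_j\in\Schwartz(\R^d)$ with
\[
\widehat{\theta_j}\,\widehat{\gamma_j}=1\text{ on }Q_j'\qquad\text{and}\qquad
\Omega_2:=\sup_j\|M^\kappa\theta_j\|_*<\infty.
\]
\end{assumption}

We then put $\psi_j=\square_j\theta^{(j)}$. Its Fourier transform is
$\varphi_j/\widehat{\gamma^{(j)}}$ on $Q_j$ and zero elsewhere. In
particular, $\psi_j$ does not depend on the choice of $\theta_j$, and
\begin{equation}\label{eq:dual}
\widehat{\psi_j}\,\widehat{\gamma^{(j)}}=\varphi_j.
\end{equation}
By \eqref{eq:covariance} and \eqref{eq:scaling},
$[M_j^\kappa\theta^{(j)}]_j\le\Omega\Omega_2$. If $F$ has spectrum in
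$\overline{Q_j}$, then so does $\theta^{(j)}*F$. Applying
\eqref{eq:bernstein}, Lemma \ref{lem:conv}(b) and \eqref{eq:PP} in turn gives
\begin{equation}\label{eq:inverse}
\nv{E_j(\theta^{(j)}*F)}\le\Lambda_1\Omega_2\nv F,\qquad
\Lambda_1:=7(1+R)\,\Omega\,\Lambda^{1+\kappa}.
\end{equation}
As before, the same holds with $[\,\cdot\,]_j$ in place of $\nv{\cdot}$.

\section{Banach frames}\label{sec:frames}

Here $\gamma^{(j)}$ is used for analysis and $\psi_j$ for synthesis.

\begin{assumption}\label{ass:frame}
Assumption \ref{ass:inverse} holds, and $\mn{\mathsf A}<\infty$ for
\[
\mathsf A_{j,i}=[\square_i\gamma^{(j)}]_i
+t_{j,i}^{d/s}\,[\nabla_j\square_i\gamma^{(j)}]_i.
\]
\end{assumption}

\begin{rem*}
Assumptions 3.1 and 4.1 of \cite{V} require two matrices $A$ and $B$ to be
bounded on $\ell_{w^s}^{q/s}$. By their definitions,
$A_{j,i}\ge[\square_i\gamma^{(j)}]_i^s$ and
$B_{j,i}\ge t_{j,i}^d[\square_i(\nabla\gamma_j)^{(j)}]_i^s$. Hence
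$\mathsf A_{j,i}^s\le A_{j,i}+B_{j,i}$, and the hypotheses of
\cite[Theorem 4.7]{V} imply Assumption \ref{ass:frame}.
\end{rem*}

\begin{thm}\label{thm:frame}
Under Assumption \ref{ass:frame}, the following hold for $0<\delta\le1$.
\begin{enumerate}
\item For $f\in X$, the series
$\gamma^{(j)}*f:=\sum_i\Fourier^{-1}(\varphi_i\widehat{\gamma^{(j)}}
\widehat f\,)$ converges absolutely and locally uniformly, and
\[
\Ana:X\to Y,\qquad
f\mapsto\bigl(\Delta_j^{-1/2}(\gamma^{(j)}*f)(x_{j,k})\bigr)_{j,k}
\]
is bounded.
\item The operator $\Ana$ has a bounded linear left inverse as soon as
\begin{equation}\label{eq:framedelta}
\delta\cdot2^{1/s}d\,\Lambda\Lambda_1(\nu\Lambda_0C_\Phi)^2
\cdot\Omega_2\mn{\mathsf A}<1.
\end{equation}
\item Let $X_1,Y_1$ and $X_2,Y_2$ belong to two choices of $p,q,v,w$, both
satisfying Assumption \ref{ass:frame} and \eqref{eq:framedelta}. Then the two
left inverses agree on $Y_1\cap Y_2$, and for $f\in X_2$ we have $f\in X_1$
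if and only if $\Ana f\in Y_1$.
\end{enumerate}
\end{thm}

\begin{proof}
We verify Assumption \ref{ass:abstract} for $G_jf=\gamma^{(j)}*f$ and
$h_j=\psi_j$. Put $F_i=\sum_{\ell\in i^*}\square_\ell f$, so that
$\nw{(\nv{F_i})_i}\le\nu\|f\|_X$. The $i$-th term of the series in (1) is
$u_{j,i}=(\square_i\gamma^{(j)})*F_i$, and
$\nabla_ju_{j,i}=(\nabla_j\square_i\gamma^{(j)})*F_i$. By \eqref{eq:mixed}
and Lemma \ref{lem:conv}(a),
\[
\nv{E_ju_{j,i}}\le2^{1/s}\sqrt d\,\Lambda\Lambda_0\,\mathsf A_{j,i}\nv{F_i}.
\]
Thus $\sum_i\nv{E_ju_{j,i}}^s<\infty$. By \eqref{eq:pointwise}, the series
$\sum_iv\,(|u_{j,i}|+|\nabla_ju_{j,i}|)$ converges uniformly. So
$\sum_iu_{j,i}$ converges locally in $C^1$ and in $\Schwartz'(\R^d)$, and
$E_jG_jf\le\sum_iE_ju_{j,i}$. This gives (i) with
$\Can=2^{1/s}\sqrt d\,\Lambda\Lambda_0\nu\mn{\mathsf A}$. It also gives
$\widehat{G_jf}=\widehat{\gamma^{(j)}}\widehat f$ on $\CalO$, so (iii)
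follows from \eqref{eq:dual}.

Next,
$\square_i\psi_j=\theta^{(j)}*(\Fourier^{-1}\varphi_i*\Fourier^{-1}\varphi_j)$
vanishes unless $j\in i^*$. In that case \eqref{eq:inverse} and Lemma
\ref{lem:conv}(a) show that
\[
[E_j\square_i\psi_j]_j
\le\Lambda_1\Omega_2\,[\Fourier^{-1}\varphi_i*\Fourier^{-1}\varphi_j]_j
\le\Lambda_1\Omega_2\Lambda_0C_\Phi^2.
\]
So (ii) holds with $\Csyn=\nu\Lambda_0\Lambda_1C_\Phi^2\Omega_2$, and
Proposition \ref{prop:main} proves (1) and (2).

The formulas for $\Ana$ and $\Syn$ do not involve $p,q,v,w$. For
$c\in Y_1\cap Y_2$, the series $\sum_n(\id-U)^n\delta^d\Syn c$ therefore has
the same terms in $X_1$ and in $X_2$. By Lemma \ref{lem:limits} it has the
same sum. If $f\in X_2$ and $c=\Ana f\in Y_1$, this sum is $f$, so
$f\in X_1$. The converse is (1).
\end{proof}

\section{Atomic decompositions}\label{sec:atomic}

Now $\psi_j$ is used for analysis and $\gamma^{(j)}$ for synthesis. Let
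$K_0=K+d/s+1$.

\begin{assumption}\label{ass:atomic}
Assumption \ref{ass:inverse} holds, and $\gamma_j=\rho_j*\sigma_j$, where
$\rho_j\in L^1(\R^d)$ has a smooth Fourier transform and
$\sigma_j\in C^1(\R^d)$ satisfies
\[
|\sigma_j(x)|+|\nabla\sigma_j(x)|\le\Omega_4(1+|x|)^{-K_0}
\qquad(x\in\R^d,\ j\in I).
\]
Moreover, $\mn{\mathsf C}<\infty$ for
$\mathsf C_{i,j}=t_{j,i}^{\kappa d/s}\,[\square_i\rho^{(j)}]_j$.
\end{assumption}

\begin{rem*}
The hypotheses of \cite[Theorem 5.6]{V} imply this assumption, with
$\rho_j=\gamma_{j,1}$ and $\sigma_j=\gamma_{j,2}$. Indeed, the matrix $C$ of
\cite[Assumption 5.1]{V} is bounded on $\ell_{w^s}^{q/s}$ and satisfies
$\mathsf C_{i,j}^s\le C_{i,j}$.
\end{rem*}

\begin{thm}\label{thm:atomic}
Under Assumption \ref{ass:atomic}, the following hold for $0<\delta\le1$.
\begin{enumerate}
\item The operator
\[
\Syn:Y\to X,\qquad
c\mapsto\sum_{j,k}c_{j,k}\,\Delta_j^{-1/2}\gamma^{(j)}(\cdot-x_{j,k})
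\]
is bounded, and the series converges absolutely when tested against any
$\phi\in Z(\CalO)$.
\item The operator $\Syn$ has a bounded linear right inverse, whose action
does not depend on $p,q,v,w$, as soon as
\begin{equation}\label{eq:atomicdelta}
\delta\cdot\sqrt d\,\Lambda^\kappa\Lambda_1\Lambda_2
\cdot\Omega_2\Omega_4\mn{\mathsf C}<1,\qquad\text{where }
\Lambda_2:=\Omega\,(3\sqrt d)^{K_0}(\omega_d/s)^{1/s}.
\end{equation}
\item If $(1+|\cdot|)^{K_0}\gamma_j$ is bounded, as is assumed in \cite{V},
then for $c\in Y$ the sum over $k$ in \textup{(1)} converges absolutely at
every point, and in $\Schwartz'(\R^d)$, to a function $g_j$ with
$M_jg_j\in L_v^p$.
\end{enumerate}
\end{thm}

\begin{proof}
We verify Assumption \ref{ass:abstract} for $G_jf=\theta^{(j)}*\square_jf$
and $h_j=\gamma^{(j)}$. Condition (i), with $\Can=\Lambda_1\Omega_2$, is
\eqref{eq:inverse}. Condition (iii) is \eqref{eq:dual}.

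For (ii), let $\mu=(1+|\cdot|)^{-K_0}$. Then
$MM\mu\le(3\sqrt d)^{K_0}\mu$ and $\|\mu\|_*\le(\omega_d/s)^{1/s}$. So
\eqref{eq:covariance} and \eqref{eq:scaling} give
$[M_jE_j\sigma^{(j)}]_j\le\Lambda_2\Omega_4$. Since
$\square_i\gamma^{(j)}=\sigma^{(j)}*\square_i\rho^{(j)}$, we have
$E_j\square_i\gamma^{(j)}\le(E_j\sigma^{(j)})*|\square_i\rho^{(j)}|$. By
Lemma \ref{lem:conv}(b) and \eqref{eq:PP},
\[
[E_j\square_i\gamma^{(j)}]_j
\le\Lambda_2\Omega_4\,[M_j^\kappa\square_i\rho^{(j)}]_j
\le\Lambda^\kappa\Lambda_2\Omega_4\,\mathsf C_{i,j}.
\]
Thus (ii) holds with $\Csyn=\Lambda^\kappa\Lambda_2\Omega_4\mn{\mathsf C}$.
Proposition \ref{prop:main} proves (1) and (2), the independence of the
parameters following as in Theorem \ref{thm:frame}.

For (3), apply \eqref{eq:lattice} to $g=M_j\gamma^{(j)}$, for which
$[M_jg]_j<\infty$ by the bounds on $\mu$. The resulting function in $L_v^p$
dominates $M_j$ of every partial sum of
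$\Delta_j^{-1/2}\sum_k|c_{j,k}\gamma^{(j)}(\cdot-x_{j,k})|$. By
\eqref{eq:pointwise}, these partial sums are bounded by a fixed multiple of
$1/v$. Dominated convergence completes the proof.
\end{proof}

\begin{rem*}
The factorization was used only to check (ii). By \eqref{eq:mixed}, that
condition also holds if the matrix with $(i,j)$-entry
$[\square_i\gamma^{(j)}]_j+t_{j,i}^{d/s}[\nabla_j\square_i\gamma^{(j)}]_j$
has finite norm. Together with Assumption \ref{ass:inverse}, this is a
criterion for atomic decompositions that requires no factorization.
\end{rem*}

\section{Simplified criteria}\label{sec:criteria}

It remains to bound the matrices $\mathsf A$ and $\mathsf C$ by integrals
that do not involve the partition of unity.

\begin{assumption}\label{ass:regular}
The partition of unity is \textbf{regular}: $\supp\varphi_i\subset Q_i$, and
$C_N:=\sup_i\max_{|\alpha|\le N}\|\partial^\alpha(\varphi_i\circ
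S_i)\|_{L^\infty}$ is finite for every $N$.
\end{assumption}

Fix an integer $N>K+d/s$. For $m\in C^\infty(\R^d)$, put
\[
J_{j,i}(m)=\frac1{\Delta_i}\int_{Q_i}\max_{|\alpha|\le N}
\bigl|(\partial^\alpha m)(S_j^{-1}\zeta)\bigr|\,d\zeta.
\]

\begin{lem}\label{lem:parts}
Under Assumption \ref{ass:regular}, with
$\Lambda_3=\Omega\,(2d)^{2N}C_N\|(1+|\cdot|)^{-N}\|_*<\infty$,
\[
\bigl[\Fourier^{-1}\bigl(\varphi_i\cdot(m\circ S_j^{-1})\bigr)\bigr]_i
\le\Lambda_3\,t_{j,i}^N\,J_{j,i}(m).
\]
\end{lem}

\begin{proof}
The function in brackets is $(\Fourier^{-1}u)^{(i)}$ with
$u=(\varphi_i\circ S_i)\cdot(m\circ S_j^{-1}\circ S_i)$. For $0\le n\le N$
and $1\le l\le d$, the product and chain rules give
$\|\partial_l^nu\|_{L^1}\le C_N(1+\sqrt d\,t_{j,i})^NJ_{j,i}(m)$.
Integration by parts gives
$|x_l^n\,\Fourier^{-1}u(x)|\le\|\partial_l^nu\|_{L^1}$. Since
$1+|x|\le2d\max\{1,|x_1|,\dots,|x_d|\}$, we obtain
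\[
|\Fourier^{-1}u(x)|\le(2d)^{2N}C_N\,t_{j,i}^NJ_{j,i}(m)\,(1+|x|)^{-N}.
\]
Now apply \eqref{eq:scaling}.
\end{proof}

Taking $m=1$ and $j=i$ shows that $C_\Phi<\infty$ holds automatically for a
regular partition of unity.

\begin{cor}\label{cor:criteria}
Suppose that Assumptions \ref{ass:inverse} and \ref{ass:regular} hold.
\begin{enumerate}
\item Theorem \ref{thm:frame} applies if the matrix with entries
\[
\Bigl(\frac{w_j}{w_i}\,t_{j,i}^{N+d/s}
\max_{|\beta|\le1}J_{j,i}(\xi^\beta\widehat{\gamma_j})\Bigr)^\tau
\]
has bounded row and column sums.
\item Theorem \ref{thm:atomic} applies if $\gamma_j=\rho_j*\sigma_j$, with
factors as in the first sentence of Assumption \ref{ass:atomic}, and the
matrix with entries
\[
\Bigl(\frac{w_i}{w_j}\Bigl(\frac{\Delta_j}{\Delta_i}\Bigr)^{1/s-1}
t_{j,i}^{N+\kappa d/s}J_{j,i}(\widehat{\rho_j})\Bigr)^\tau
\]
has bounded row and column sums.
\end{enumerate}
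\end{cor}

\begin{rem*}
For $N=\lceil K+(d+\varepsilon)/s\rceil$, these entries are at most the
entries $M_{j,i}$ and $N_{i,j}$ of Corollaries 6.6 and 6.7 in \cite{V}. Both
criteria of \cite{V} are therefore included, with their stated exponents.
\end{rem*}

\begin{proof}
Apply Lemma \ref{lem:parts} to $m=\widehat{\gamma_j}$, to
$m=2\pi\ii\,\xi_l\widehat{\gamma_j}$ and to $m=\widehat{\rho_j}$. Since
$[g]_j=(\Delta_j/\Delta_i)^{1/s-1}[g]_i$, we get
\begin{align*}
\mathsf A_{j,i}&\le(1+2\pi d^{1/s})\Lambda_3\,t_{j,i}^{N+d/s}
\max_{|\beta|\le1}J_{j,i}(\xi^\beta\widehat{\gamma_j}),\\
\mathsf C_{i,j}&\le\Lambda_3(\Delta_j/\Delta_i)^{1/s-1}\,
t_{j,i}^{N+\kappa d/s}J_{j,i}(\widehat{\rho_j}).
\end{align*}
Now \eqref{eq:schur} bounds $\mn{\mathsf A}$ and $\mn{\mathsf C}$.
\end{proof}

\begin{proof}[Proof of the theorem in the introduction]
Choose $0\le\chi\in C_c^\infty(Q)$ with $\chi=1$ on $P$, and put
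$\varphi_i=(\chi\circ S_i^{-1})/\sum_\ell\chi\circ S_\ell^{-1}$ on $\CalO$.
On $Q$, the denominator of $\varphi_i\circ S_i$ is
$\sum_{\ell\in i^*}\chi\circ S_\ell^{-1}\circ S_i\ge1$, and its derivatives
are bounded uniformly in $i$. So this partition of unity is regular. We are
free to use it, because $X$ does not depend on the partition: for any other
admissible choice $(\varphi_i')$, Lemma \ref{lem:conv}(a) applies to
$\Fourier^{-1}(\varphi_i'\widehat f\,)
=\Fourier^{-1}\varphi_i'*\sum_{\ell\in i^*}\square_\ell f$, and the roles of
the two partitions can be exchanged.

Next choose $\chi_1\in C_c^\infty(\{\widehat\gamma\ne0\})$ with $\chi_1=1$ on
$\overline Q$. Then $\theta_j=\Fourier^{-1}(\chi_1/\widehat\gamma)$ satisfies
Assumption \ref{ass:inverse}. (The same construction works for finitely many
prototypes.) Corollary \ref{cor:criteria}(1), with $K=0$ and $v=v_0=1$,
finishes the proof.
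\end{proof}

\appendix

\section{The sampling densities of the original statements}
\label{app:constants}

\subsection{Atomic decompositions}

We show that the threshold in \cite[Theorem 5.6]{V} satisfies
\eqref{eq:atomicdelta}. Let $n=\lceil K+(d+1)/s\rceil$ and
$a=1/(8\pi nd)$. For $\widehat\eta$, take twice the convolution of a smooth
probability density supported in $B_{r/2}$ with $n$ copies of the uniform
density on $[-a,a]^d$. Then
\[
|\eta(x)|\le2\min\{1,4nd^{3/2}/|x|\}^n\le2\,(5nd^{3/2})^n(1+|x|)^{-n}.
\]
Since $n\ge K_0\ge d/s$ and $\omega_d\le4^d$, it follows that
\[
\Lambda\le2\Omega(1+R)^{d/s}(40nd^{3/2})^n,\qquad
\Lambda_2\le\Omega(3\sqrt d)^n(\omega_d/s)^{1/s}.
\]
With $\Xi=(\omega_d/s)^{1/s}(1+R)^{1+(1+2\kappa)d/s}\Omega^{3+2\kappa}$, this
gives
\[
\frac{\sqrt d\,\Lambda^\kappa\Lambda_1\Lambda_2}{\Xi}\le
\begin{cases}
14\sqrt d\,(120nd^2)^n<2d^{-1/2}(2^{17}nd^2)^{n+1},&p\ge1,\\[2pt]
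56\sqrt d\,(2^{18}n^3d^5)^n<2^{-45}d^{-17-3n/2}(2^{68}n^3d^{14})^{n+1},&p<1.
\end{cases}
\]
The number $\delta_0^{-1}$ displayed in \cite[Theorem 5.6]{V} is at least the
rightmost expression multiplied by $\Xi\,\Omega_2\Omega_4\mn{\mathsf C}$,
because $n\le K+1+(d+1)/s$. Hence $\delta\le\delta_0$ implies
\eqref{eq:atomicdelta}.

\subsection{Banach frames}

The threshold in \cite[Theorem 4.7]{V} is $1/(1+2\|F_0\|^2)$, where $F_0$ is
an auxiliary operator from the proof given there. Theorem \ref{thm:frame} has
no use for this operator, but the threshold can be recovered by borrowing the
step functions of that proof.

Read the suprema in $M_j$ as essential suprema. Lemmas \ref{lem:nik}(b) and
\ref{lem:conv}(b) then hold for measurable functions, with the same proofs.
Let $V$ be the space of families $(F_j)$ with
$(\nv{M_j^\kappa F_j})_j\in\ell_w^q$, and define
\[
Gf=(\gamma^{(j)}*f)_j,\qquad\Pi(F_j)_j=\sum_j\psi_j*F_j,\qquad
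\Sigma c=\Bigl(\Delta_j^{1/2}\sum_kc_{j,k}\,
e^{2\pi\ii\langle b_j,\cdot-x_{j,k}\rangle}\mathbf 1_{D_{j,k}}\Bigr)_j.
\]
By conditions (i)--(iii), verified in the proof of Theorem \ref{thm:frame},
and by Lemma \ref{lem:conv}(b), the maps $G:X\to V$ and $\Pi:V\to X$ are
bounded and $\Pi G=\id$. The map $\Sigma:Y\to V$ is bounded because
$|(\Sigma c)_j|=\bar c_j$ and, for $p<1$,
$M_j\mathbf 1_{D_{j,k}}\le\mathbf 1_{x_{j,k}+2P_j}$.

By definition, $F_0=G\Pi:V\to W$. Here the quasi-norm of $(F_j)$ in $W$
dominates $1/\delta$ times the $V$-quasi-norm of the oscillations of the
functions $e^{-2\pi\ii\langle b_j,\cdot\rangle}F_j$ over translates of
$\delta P_j$. So $\Theta=G-\Sigma\Ana$ satisfies
$\|\Theta f\|_V\le\delta\|Gf\|_W$. For $\delta\le1/(1+2\|F_0\|^2)$, this
gives $\|\Theta\Pi\|_{V\to V}\le\delta\|F_0\|<1$. Since
\[
(\id-\Pi\Sigma\Ana)^n=\Pi(\Theta\Pi)^{n-1}\Theta\qquad(n\ge1),
\]
the operator $\Pi\Sigma\Ana$ is inverted by its Neumann series. Thus $\Ana$
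has a bounded left inverse for these $\delta$ as well. Its formula does not
involve $p,q,v,w$, so part (3) of Theorem \ref{thm:frame} also persists.

\end{document}
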